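\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ord}{\mathcal O}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Waring's Problem Made Sparse:\\ Sums of Powers in Totally Real Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert--Waring theorem states that every natural number is a sum of a bounded number of $k$th powers. Siegel extended it to number fields: in a ring of integers $\Ord$, every sum of $k$th powers is a sum of at most $g_k(\Ord)$ of them, for some finite $g_k(\Ord)$. For elements of large norm, the number of summands is known to be independent of the field. However, these results say nothing about the elements of small norm, and so they leave open how $g_k(\Ord)$ depends on $\Ord$. For squares it is bounded in terms of the degree.

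We determine the worst-case growth of $g_k(\Ord)$ for all higher even powers in totally real fields of any fixed degree. Using an exchange argument that underlies Parikh's Theorem for symbolic automata, we prove $g_k(\Ord)=O_k(\log\Delta+d\log 2d)$ for every totally real order of degree $d$ and discriminant $\Delta$. For every even $k\ge4$, the term $\log\Delta$ is necessary in every degree $d\ge2$, so no bound in terms of the degree exists. In particular, $g_k(\Ord)$ has exact order $\log\Delta$ for \emph{every} real quadratic order. We also show that Mordell's version of Waring's problem, for powers of linear forms, has a negative answer for every even exponent above two.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Waring's problem, solved by Hilbert \cite{Hil09}, asks for a number $g(k)$ such that every natural number is a sum of $g(k)$ integer $k$th powers. The same question can be asked in a ring $\Ord$ of algebraic integers. Usually not every totally positive element of $\Ord$ is a sum of $k$th powers, so one considers only the elements that are. The \emph{Waring number} $g_k(\Ord)$ is the least $g$ such that each of them is a sum of $g$ such powers. We study even $k$ and totally real fields, where every summand is positive in every embedding and nothing can cancel. (For odd $k$, signs are free, and one obtains the ``easier'' Waring problem \cite{Ste61}.)

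\begin{example}
Lagrange's theorem gives $g_2(\Z)=4$. In general, $g_2(\Ord)$ is called the \emph{Pythagoras number} of $\Ord$. It is at most $5$ for every real quadratic order \cite{Pet73}, however large the discriminant.
\end{example}

Siegel \cite{Sie44,Sie45} adapted the circle method to number fields. He showed that boundedly many summands suffice for all admissible elements of sufficiently large norm. Up to $k$th powers of units, only finitely many elements remain, so $g_k(\Ord)$ is finite for every ring of integers. Work of Birch \cite{Bir61} and Ramanujam \cite{Ram63} made the number of summands for large elements independent of the field; see \cite{Dav26} for recent work on the Waring--Siegel problem. But the meaning of ``large'' depends on the field, and so do the remaining elements.

For squares, the dependence on the field is better understood. Scharlau \cite{Sch80} showed that Pythagoras numbers of totally real orders are unbounded, using fields of growing degree. Kala and Yatsyna \cite{KY21} showed that the degree has to grow: $g_2(\Ord)$ is bounded by a function of the degree $d$ (see also \cite{KrY23}). Their proof passes through Mordell's problem \cite{Mor30} on sums of squares of integral linear forms in $d$ variables. There, boundedly many squares always suffice \cite{Ica96}, and the published bound is $e^{O(\sqrt d)}$ \cite{BCIL19}.

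This raises two questions for higher powers. Is $g_k(\Ord)$ bounded in terms of $k$ and the degree? If not, how fast does it grow? To our knowledge, both were open for every even $k\ge4$, even for quadratic fields. The next example shows where the analogy with squares breaks.

\begin{example}
\label{ex:pell}
Let $(p_j,q_j)=(1,0),(3,2),(17,12),\dots$ be the non-negative solutions of $p^2-2q^2=1$, and let
\[
 F_m=\sum_{j=0}^{m-1}(p_jX+q_jY)^6 .
\]
We will see that this is the only way to write $F_m$ as a sum of sixth powers of integral linear forms, up to signs and order. Now take any real quadratic order $\Z[\omega]$, with $\omega>1$ and its conjugate in $(-1,0)$. Once the discriminant exceeds a bound exponential in $m$, the single number $F_m(1,\omega)$ retains enough information about $F_m$ to need $m$ sixth powers too.
\end{example}

\paragraph{Sparse sums.}
Our upper bound comes from an argument used in automata theory. Hague, Je\.z and Lin \cite{HJL24} had to describe the Parikh images of a grammar with exponentially many kinds of letters. They showed that few kinds are needed in any one derivation. If many are used, then two different subsets have the same sum, and one can be exchanged for the other. A lexicographic order guarantees that the exchanges stop. A small set of productions is held back from the exchange, to preserve a side condition (connectivity) that sums do not capture. The exchange itself also appears in the Carath\'eodory bounds of Eisenbrand and Shmonin \cite{ES06}.

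This argument limits the number of \emph{different} summands and ignores their multiplicities. That suits Waring's problem, because Hilbert's theorem rewrites any multiple $n\,x^k$ with $g(k)$ powers. The difficulty is that the resulting bound grows with the element being represented, whereas $g_k(\Ord)$ must cover all elements.

\paragraph{Contributions.}
Our first result is that, for every even $k$ and every totally real order $\Ord$ of degree $d$ and discriminant $\Delta$,
\[
 g_k(\Ord)\le C_k\,(\log\Delta+d\log 2d)
\]
(Theorem~\ref{thm:upper}). The exchange handles elements whose norm is polynomial in $(2d)^d\Delta$. For larger elements, we hold back a small reserve of $k$th powers, approximate what is left, and let the reserve absorb the error. The reserve is small by the same pigeonhole argument. The bound also applies to squares. For instance, it gives Pythagoras number $O(d\log d)$ for the rings of integers of real cyclotomic fields.

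Our second result is that the logarithm is the true order of growth (Theorem~\ref{thm:lower}). Let $k\ge4$ be even. Then $g_k(\Ord)=\Theta(\log\Delta)$ for every real quadratic order. For each $d\ge2$, the largest Waring number among rings of integers of totally real fields of degree $d$ and discriminant at most $X$ is $\Theta(\log X)$. This answers both questions above. For $d\ge3$ the lower bound comes from an explicit family, and we do not claim it for every field.

The lower bound rests on a result about Mordell's problem for higher powers. For even $k\ge4$, a sum of $k$th powers of integral linear forms with coefficients of size $H$ may need $\Theta(\log H)$ summands, already in two variables (Theorem~\ref{thm:forms}). The same construction shows that the integer completely positive rank of $3\times3$ matrices is unbounded (Theorem~\ref{thm:cp}).

\paragraph{Organization.}
Section~\ref{sec:setting} fixes notation and gives two estimates on lattice points. In Section~\ref{sec:upper} we prove the upper bound. Section~\ref{sec:forms} treats powers of linear forms, and Section~\ref{sec:lower} transfers the resulting lower bound to number fields. Section~\ref{sec:conc} concludes with open questions.

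\section{Setting}
\label{sec:setting}

We first define Waring numbers and recall two published theorems. We then estimate how sparse and how dense an order is when its embeddings are given arbitrary weights.

\subsection{Preliminaries}

Throughout, $k\ge2$ is even, and $\Ord$ is an order in a totally real field $K$ of degree $d$. We regard $K$ as a subset of $\R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$, and we also write $\sigma_i$ for the $i$th coordinate on $\R^d$. Products and quotients in $\R^d$ are taken coordinatewise, and $N(x)=\prod_i\sigma_i(x)$. The order $\Ord$ is a lattice of covolume $\sqrt\Delta$, where $\Delta$ is its discriminant. Let $J$ be the additive group generated by the $k$th powers of elements of $\Ord$.

\begin{definition}[Waring Number]
The \emph{length} of a sum of $k$th powers in $\Ord$ is the least number of summands needed to write it as such a sum. The \emph{Waring number} $g_k(\Ord)$ is the supremum of these lengths. An element is \emph{$r$-sparse} if it is a combination of at most $r$ such powers with coefficients in $\N$.
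\end{definition}

We use two theorems without proof.
\begin{itemize}
\item \emph{Hilbert's theorem} \cite{Hil09}. There is $g(k)$ such that every $n\in\N$ is a sum of $g(k)$ integer $k$th powers. Hence an $r$-sparse element has length at most $g(k)\,r$.
\item \emph{Banaszczyk's transference theorem} \cite{Ban93}. Let $L\subset\R^d$ be a lattice of full rank, and let $\lambda$ be the Euclidean length of a shortest non-zero vector of its dual. Then every point of $\R^d$ is within Euclidean distance $d/\lambda$ of $L$.
\end{itemize}

Put
\[
 M:=2d\,\Delta^{1/d},\qquad\text{so that}\qquad d\log M=\log\Delta+d\log 2d .
\]
We call a quantity \emph{moderate} if it is at most $M^c$, where $c$ depends only on $k$. Since $M\ge2d\ge2$, the degree and all constants depending on $k$ are moderate. So are sums and products of boundedly many moderate quantities.

\subsection{Weighted Boxes}

A \emph{weight} is a vector $s\in\R^d$ with positive coordinates and $N(s)=1$. It defines the norm
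\[
 \nm{x}_s=\max_i |\sigma_i(x)|/\sigma_i(s).
\]
Clearly $\nm{xy}_{st}\le\nm x_s\nm y_t$ and $|N(x)|^{1/d}\le\nm x_s$. Both estimates below are uniform in the weight. The second is the transference argument used for Euclidean minima in \cite{BF06}.

\begin{lemma}
\label{lem:boxes}
Let $s$ be a weight.
\begin{enumerate}
\item At most $(2R+1)^d$ elements $x\in\Ord$ satisfy $\nm x_s\le R$.
\item For all $\xi\in\R^d$ and all non-zero $a\in\Ord$, some $x\in a\Ord$ satisfies $\nm{\xi-x}_s\le M|N(a)|^{1/d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Different $x,y\in\Ord$ satisfy $\nm{x-y}_s\ge|N(x-y)|^{1/d}\ge1$. So the open cubes of side $1$ centred at the points $x/s$ are disjoint. Comparing volumes gives the first claim.

For the second, let $a=1$ first. The dual of the lattice $s^{-1}\Ord$ is $s\,\Ord^\vee$, where $\Ord^\vee$ is the dual of $\Ord$ under the trace form. It is an $\Ord$-module of covolume $1/\sqrt\Delta$. For non-zero $\gamma\in\Ord^\vee$ we have $\gamma\Ord\subseteq\Ord^\vee$, and comparing covolumes gives $|N(\gamma)|\ge1/\Delta$. By the inequality of arithmetic and geometric means, $s\gamma$ has Euclidean length at least $\sqrt d\,\Delta^{-1/d}$. So every point is within Euclidean distance $\sqrt d\,\Delta^{1/d}\le M$ of $s^{-1}\Ord$, as required.

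For general $a$, apply this case to the point $\xi/a$ and the weight $|N(a)|^{1/d}s/|a|$, and multiply by $a$.
\end{proof}

\section{Bounding Waring Numbers}
\label{sec:upper}

We state the bound and explain the plan of the proof. We then treat elements of small norm and of large norm in turn.

\begin{theorem}
\label{thm:upper}
For every even $k\ge2$ there is a constant $C_k$ such that every totally real order $\Ord$ of degree $d$ and discriminant $\Delta$ satisfies
\[
 g_k(\Ord)\le C_k\,(\log\Delta+d\log 2d).
\]
\end{theorem}

By Hilbert's theorem, it is enough to show that every sum of $k$th powers is $O(d\log M)$-sparse. All implied constants in this section depend only on $k$.

To see how the number of different summands can drop, take Euler's identity $59^4+158^4=133^4+134^4$. It gives
\[
 59^4+158^4+133^4+134^4=2\cdot59^4+2\cdot158^4 .
\]
Such coincidences are forced as soon as the summands have more subsets than there are possible values for their sums. If the summands add up to $\alpha$, all these values lie between $0$ and $\alpha$. This settles the case where $N(\alpha)^{1/d}$ is moderate.

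For larger $\alpha$, we discard the given representation. We write $\alpha$ as a non-negative real combination of $d$ well-chosen powers and round the coefficients down. The rounding error is moderate, but it need not be a sum of powers. It is, however, a short \emph{signed} sum of them. To remove the signs, we subtract in advance a reserve of powers that can pay for every possible error.

\subsection{Exchanging Summands}

The first lemma is the exchange argument of \cite{ES06,HJL24}, in the form we need.

\begin{lemma}
\label{lem:exchange}
Let $a_1,\dots,a_r$ be elements of an abelian group whose subset sums take at most $V$ values. Then every combination of the $a_i$ with coefficients in $\N$ equals one with at most $\log_2V$ non-zero coefficients.
\end{lemma}
\begin{proof}
Among all vectors $n\in\N^r$ that give the same value of $\sum_in_ia_i$, take the lexicographically least. Suppose that its support has more than $\log_2V$ elements. Then two different subsets $S,S'$ of the support satisfy $\sum_{i\in S}a_i=\sum_{i\in S'}a_i$. After removing their intersection, we may assume that they are disjoint and that the least index of $S\cup S'$ lies in $S$. Decrease $n_i$ by one for $i\in S$ and increase it by one for $i\in S'$. The new vector is non-negative, has the same value, and is lexicographically smaller. This is a contradiction.
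\end{proof}

\begin{proposition}
\label{prop:small}
Let $\alpha\ne0$ be a sum of $k$th powers in $\Ord$, and let $T=N(\alpha)^{1/d}$. Then $\alpha$ is $d\log_2(2T+1)$-sparse.
\end{proposition}
\begin{proof}
As $k$ is even, all coordinates of $\alpha$ are positive, so $s=\alpha/T$ is a weight. Let $a_1,\dots,a_r$ be the summands in some representation of $\alpha$. Every subset sum lies coordinatewise between $0$ and $\alpha$, so it has $s$-norm at most $T$. By Lemma~\ref{lem:boxes} there are at most $(2T+1)^d$ such values. Now apply Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Elements of Large Norm}

Fix a weight $s$. We measure an element by $\nm\cdot:=\nm\cdot_s$ and its $k$th power by $\nm\cdot':=\nm\cdot_{s^k}$. Let
\[
 A(R)=\{y^k : y\in\Ord,\ \nm y\le R\}.
\]
None of the bounds below depends on $s$. We begin with the powers used for the real approximation.

\begin{lemma}
\label{lem:cone}
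There are $e_1,\dots,e_d\in\Ord$ with $\nm{e_i}\le3M^2$ such that, for all $T>0$, every $\xi\in\R^d$ with $\nm{\xi-Ts^k}'\le T/3$ is a non-negative real combination of $e_1^k,\dots,e_d^k$.
\end{lemma}
\begin{proof}
Consider the point whose $i$th coordinate is $(4d+1)M\sigma_i(s)$ and whose other coordinates are $0$. By Lemma~\ref{lem:boxes}, some $e_i\in\Ord$ is within distance $M$ of it. Then $\nm{e_i}\le(4d+2)M\le3M^2$.

The vector $e_i^k/s^k$ has $i$th coordinate at least $(4dM)^k$, and its other coordinates lie in $[0,M^k]$. Divide it by its $i$th coordinate and make it the $i$th column of a matrix. This matrix is $I+E$, where the entries of $E$ lie in $[0,1/(4d)]$. So $E$ has operator norm at most $1/4$ for the maximum norm.

The vector $y=\xi/s^k$ has coordinates in $[2T/3,4T/3]$. The solution of $(I+E)\lambda=y$ therefore has maximum norm at most $16T/9$. Since $\lambda=y-E\lambda$, its coordinates are at least $2T/3-4T/9>0$.
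\end{proof}

Next we show that a rounding error is a short signed sum of small powers.

\begin{lemma}
\label{lem:signed}
There is a moderate positive integer $R$ such that every $\rho\in J$ with $\nm\rho'\le d(3M^2)^k$ is a sum of at most $R$ elements of $A(R)\cup-A(R)$.
\end{lemma}
\begin{proof}
We first reduce to a multiple of $k!$. By Lemma~\ref{lem:boxes}, every class modulo $k!\,\Ord$ contains an element $y$ with $\nm y\le k!\,M$. So the image of $J$ in $\Ord/k!\,\Ord$ is generated by $A(k!\,M)$. This image has at most $(k!)^d$ elements. Choose generators one at a time, each outside the subgroup generated so far. The subgroup at least doubles each time, so $d\log_2k!$ generators suffice. Their coefficients can be taken in $\{0,\dots,k!-1\}$. Hence
\[
 \rho=\rho_1+k!\,z,
\]
where $\rho_1$ is a sum of at most $d\,k!\log_2k!$ elements of $A(k!\,M)$, and $z\in\Ord$. In particular, $\nm z'$ is moderate.

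Next we write $z$ as a sum of two products of $k$ small factors. We use Lemma~\ref{lem:boxes} three times.
\begin{itemize}
\item Choose $y\in\Ord$ with $\nm{y-2Ms}\le M$. All coordinates of $y/s$ lie in $[M,3M]$, so $|N(y)|^{1/d}\le3M$.
\item Choose $w\in1+y\Ord$ with $\nm w\le3M^2$. Then $w$ is invertible modulo $y^{k-1}\Ord$.
\item Choose $x\in\Ord$ with $xw^{k-1}\equiv z$ modulo $y^{k-1}\Ord$ and $\nm x\le M(3M)^{k-1}$.
\end{itemize}
Then $z=xw^{k-1}+x'y^{k-1}$ for some $x'\in\Ord$. The coordinates of $y/s$ are at least $1$, so $\nm{x'}\le\nm{z-xw^{k-1}}'$, which is moderate.

Finally, apply the polarization identity
\[
 k!\,x_1\cdots x_k=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\Big(\sum_{i\in S}x_i\Big)^k
\]
to both products. It writes $k!\,z$ as a signed sum of $2^{k+1}$ powers of elements of moderate size. Together with $\rho_1$, this gives the required sum.
\end{proof}

The powers in this signed sum depend on $\rho$, but the reserve has to be chosen before $\rho$ is known. Equal subset sums resolve this, through the standard device of a maximal dissociated set.

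\begin{lemma}
\label{lem:reserve}
For $R\ge1$ there is $B\subseteq A(R)$ with $|B|\le2d\log_2(6dR^k)$ such that every element of $A(R)$ is a combination of $B$ with coefficients in $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
Let $B$ be a maximal subset of the finite set $A(R)$ whose subset sums are pairwise different. If $a\in A(R)\setminus B$, then two different subsets of $B\cup\{a\}$ have the same sum. By the choice of $B$, exactly one of them contains $a$. This expresses $a$ as required.

Let $r=|B|$, and assume $r\ge1$. The $2^r$ subset sums have $\nm\cdot'$-norm at most $rR^k$, so $2^r\le(3rR^k)^d$ by Lemma~\ref{lem:boxes}. With $t=r/d$, and using $\log_2t\le1+t/2$, we get
\[
 t\le\log_2(3dR^k)+\log_2t\le\log_2(6dR^k)+t/2 .\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:large}
There is a constant $c$, depending only on $k$, such that every totally positive $\alpha\in J$ with $N(\alpha)^{1/d}\ge M^c$ is $O(d\log M)$-sparse.
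\end{proposition}
\begin{proof}
Let $T=N(\alpha)^{1/d}$, and let $s$ be the weight with $\alpha=Ts^k$. Take $e_1,\dots,e_d$, then $R$, then $B$ from the three lemmas. As $R$ is moderate, $|B|=O(d\log M)$. The reserve is
\[
 \beta=R\sum_{b\in B}b .
\]
The number $\nm\beta'\le|B|R^{k+1}$ is moderate. So we can fix $c$ such that $T\ge M^c$ implies $\nm\beta'\le T/3$.

By Lemma~\ref{lem:cone}, $\alpha-\beta=\sum_i\lambda_ie_i^k$ with real $\lambda_i\ge0$. Let
\[
 \rho=\alpha-\beta-\sum_i\lfloor\lambda_i\rfloor e_i^k=\sum_i(\lambda_i-\lfloor\lambda_i\rfloor)\,e_i^k .
\]
The first expression shows that $\rho\in J$, and the second that $\nm\rho'\le d(3M^2)^k$. By Lemmas~\ref{lem:signed} and~\ref{lem:reserve}, $\rho=\sum_{b\in B}n_bb$ with integers $|n_b|\le R$. Therefore
\[
 \alpha=\sum_{i=1}^d\lfloor\lambda_i\rfloor e_i^k+\sum_{b\in B}(R+n_b)\,b ,
\]
and all $d+|B|$ coefficients are non-negative integers.
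\end{proof}

We can now prove Theorem~\ref{thm:upper}. A non-zero sum $\alpha$ of $k$th powers is totally positive and lies in $J$. If $N(\alpha)^{1/d}<M^c$, then it is $O(d\log M)$-sparse by Proposition~\ref{prop:small}. Otherwise the same holds by Proposition~\ref{prop:large}. In both cases, Hilbert's theorem bounds its length by $O(d\log M)$. \qed

\section{Powers of Linear Forms}
\label{sec:forms}

We now construct sums on which the exchange argument is optimal up to a constant factor. The \emph{length} of a sum of $k$th powers of integral linear forms is again the least number of summands needed. For $k=2$ it is bounded in terms of the number of variables. For higher even powers it is not.

\begin{theorem}
\label{thm:forms}
Fix an even $k\ge4$ and $n\ge2$. Consider the sums of $k$th powers of integral linear forms in $n$ variables whose coefficients, after expansion, are at most $H$ in absolute value. Their largest length is $\Theta(\log H)$ as $H\to\infty$.
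\end{theorem}

The lower bound comes from the following statement about binary forms, which we use again in Section~\ref{sec:lower}.

\begin{proposition}
\label{prop:binary}
There is $c_0>0$ with the following property. For every even $k\ge4$ and every $m\ge1$, there is a set $S$ of at most $m$ pairs of integers in $[0,6^m]$ such that $\sum_{(p,q)\in S}(pX+qY)^k$ has length greater than $c_0m$.
\end{proposition}

We identify the linear form $pX+qY$ with $u=p+q\sqrt2\in\Z[\sqrt2]$, and write $\bar u=p-q\sqrt2$. Call two finite multisets of non-zero elements of $\Z[\sqrt2]$ \emph{equivalent} if the $k$th powers of their linear forms have the same sum. This means that all sums $\sum p^aq^{k-a}$ agree. Since $u$ and $\bar u$ are independent linear functions of $(p,q)$, it also means that all \emph{moments}
\[
 \sum_u u^a\,\bar u^{\,k-a}\qquad(0\le a\le k)
\]
agree. In particular, multiplying both multisets by a unit preserves equivalence.

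Let $\eta=3+2\sqrt2$, so that $\bar\eta=1/\eta$ and $\eta<6$. Let $U_m=\{1,\eta,\dots,\eta^{m-1}\}$. These are the pairs of Example~\ref{ex:pell}, and their entries lie in $[0,6^m]$. For $k\ge6$ we show that the largest element of $U_m$ can be recovered from the moments. For $k=4$ this argument does not apply, and we count instead.

\subsection{Sixth and Higher Powers}

\begin{lemma}
\label{lem:rigid}
Let $k\ge6$ be even. Every multiset equivalent to $U_m$ is obtained from $U_m$ by changing signs.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ we have $\sum u^k=0$, so the multiset is empty. Let $m\ge1$, and divide both multisets by $\eta^{m-1}$. We obtain a multiset $V$ equivalent to $\{1,\eta^{-1},\dots,\eta^{-(m-1)}\}$. Hence
\[
 1\le\sum_{u\in V}u^k<2
 \qquad\text{and}\qquad
 \sum_{u\in V}u^{k-2}(u-\bar u)^2\le\sum_{j\ge1}\eta^{-j(k-2)}\eta^{2j}<1 ,
\]
where the last step uses $k\ge6$. By the first estimate, $u^2<2$ for all $u\in V$. If $u\notin\Z$, then $(u-\bar u)^2=8q^2\ge8>u^2$. If this held for all $u\in V$, the second sum would be at least the first, which is false. So $V$ contains a non-zero integer $u$ with $u^2<2$, that is, $u=\pm1$.

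Thus the original multiset contains $\pm\eta^{m-1}$. Removing it leaves a multiset equivalent to $U_{m-1}$.
\end{proof}

\subsection{Fourth Powers}

For $k=4$, the middle moment is $\sum(u\bar u)^2$. It confines the summands to elements of small norm, and there are few of those. Let
\[
 P_m=\{u\in\Z[\sqrt2]\setminus\{0\} : |u|\le\eta^m,\ |\bar u|\le2\}.
\]

\begin{lemma}
\label{lem:count}
There is $c_0\in(0,1)$ such that, for all $m\ge1$, fewer than $2^m$ multisets $V$ of elements of $P_m$ satisfy both $|V|\le c_0m$ and $\sum_{u\in V}|u\bar u|\le m$.
\end{lemma}
\begin{proof}
An element $u$ with $|u\bar u|=n$ generates an ideal of index $n$. There are at most $n^2$ subgroups of index $n$ in $\Z^2$. The generators of a principal ideal differ by the units $\pm(1+\sqrt2)^j$. Every $u\in P_m$ satisfies $1/2\le|u|\le(1+\sqrt2)^{2m}$, so each ideal has at most $2(2m+1)\le6m$ generators in $P_m$. Hence, for an absolute constant $C\ge1$,
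\[
 \sum_{u\in P_m}e^{-|u\bar u|/4}\le6m\sum_{n\ge1}n^2e^{-n/4}\le Cm .
\]
Let $z=1/(8C)$. Summing over all finite multisets of elements of $P_m$, and using $1/(1-y)\le e^{2y}$ for $0\le y\le1/2$, we get
\[
 \sum_V\prod_{u\in V}ze^{-|u\bar u|/4}=\prod_{u\in P_m}\frac1{1-ze^{-|u\bar u|/4}}\le e^{2zCm}=e^{m/4}.
\]
Each multiset in the statement contributes at least $z^{c_0m}e^{-m/4}$ to the left side. So there are at most $z^{-c_0m}e^{m/2}$ of them. Since $e^{1/2}<2$, this is less than $2^m$ when $c_0$ is small enough.
\end{proof}

We can now prove Proposition~\ref{prop:binary}. For $k\ge6$, take $S=U_m$, which gives length $m$ by Lemma~\ref{lem:rigid}. Let $k=4$. The $2^m$ subsets $S\subseteq U_m$ are pairwise inequivalent, because their sums $\sum u^4$ differ. A multiset $V$ equivalent to $S$ satisfies
\[
 \sum_{u\in V}u^4\le\eta^{4m},\qquad
 \sum_{u\in V}\bar u^4<2,\qquad
 \sum_{u\in V}|u\bar u|\le\sum_{u\in V}(u\bar u)^2=|S|\le m .
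\]
In particular, its elements lie in $P_m$. By Lemma~\ref{lem:count}, some $S$ has no equivalent multiset of size at most $c_0m$. \qed

\medskip
Theorem~\ref{thm:forms} follows. The form in Proposition~\ref{prop:binary} has coefficients at most $m(2\cdot6^m)^k$, so we can take $m$ of order $\log H$. Extra variables do not shorten it: the coefficient of $X_i^k$ vanishes only if no summand involves $X_i$.

For the upper bound, let $F=\sum_v(v_1X_1+\dots+v_nX_n)^k$. The coefficients of the $X_i^k$ give $\sum_v\sum_iv_i^k\le nH$. So each monomial of degree $k$ in $v$, summed over any subset of the summands, is at most $nH$ in absolute value. The subset sums therefore take at most $(2nH+1)^D$ values, where $D=\binom{n+k-1}{k}$. By Lemma~\ref{lem:exchange} and Hilbert's theorem, $F$ has length at most $g(k)D\log_2(2nH+1)$. \qed

\subsection{Extensions}

Squares escape the counting argument because their middle moment $\sum u\bar u$ has terms of both signs. Requiring non-negative coefficients removes this escape. Suppose that an $n\times n$ matrix is a sum of matrices $vv^{\mathsf T}$ with $v\in\N^n$. The least number of terms is its \emph{integer completely positive rank}. For $n=2$ it is at most $11$ \cite{LS19}.

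\begin{theorem}
\label{thm:cp}
For every fixed $n\ge3$, the largest integer completely positive rank of an $n\times n$ matrix with entries at most $H$ is $\Theta(\log H)$ as $H\to\infty$.
\end{theorem}
\begin{proof}
Subset sums of the terms take at most $(H+1)^{n(n+1)/2}$ values. So Lemma~\ref{lem:exchange} and Lagrange's theorem give the upper bound.

For the lower bound, it suffices to take $n=3$ and pad with zeros. Write $\eta^m=a+b\sqrt2$. For $u=p+q\sqrt2$ let $v(u)=(p,q,bp-aq)$. The ratio $q/p$ increases along the powers of $\eta$, so $v(u)\in\N^3$ for $u\in U_m$. For $S\subseteq U_m$, the matrix $G_S=\sum_{u\in S}v(u)v(u)^{\mathsf T}$ has entries at most $m6^{4m}$.

The vector $(b,-a,-1)$ is in the kernel of $G_S$, so it is orthogonal to every vector in any representation of $G_S$. Each non-zero such vector is therefore $v(u)$ for some $u\ne0$ with $p,q\ge0$ and $bp\ge aq$. Since $a/b>\sqrt2$, this gives $u\bar u>0$. The upper left $2\times2$ block of $G_S$ determines the three moments of degree two. Hence the elements $u$ of the representation satisfy
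\[
 \sum u^2\le\eta^{2m},\qquad\sum\bar u^2<2,\qquad\sum|u\bar u|=|S|\le m .
\]
The $2^m$ matrices $G_S$ are different, because their sums $\sum u^2$ differ. By Lemma~\ref{lem:count}, one of them needs more than $c_0m$ terms.
\end{proof}

\section{Lower Bounds in Number Fields}
\label{sec:lower}

We now show that the dependence on the discriminant in Theorem~\ref{thm:upper} is optimal in each degree.

\begin{theorem}
\label{thm:lower}
Let $k\ge4$ be even.
\begin{enumerate}
\item There are $c,C>0$ such that $c\log\Delta\le g_k(\Ord)\le C\log\Delta$ for every real quadratic order $\Ord$ of discriminant $\Delta$.
\item Let $d\ge2$. The maximum of $g_k(\Ord_K)$ over the totally real fields $K$ of degree $d$ and discriminant at most $X$ is $\Theta(\log X)$ as $X\to\infty$. Here $\Ord_K$ is the ring of integers of $K$.
\end{enumerate}
\end{theorem}

The upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds, we evaluate a long binary form at $(1,\theta)$, where $\theta$ has one huge conjugate and the others are bounded. Positivity forces all summands in any representation to have the shape $p+q\theta$ with small $p$ and $q$. Forcing the shape of summands in this way is familiar from lower bounds on Pythagoras numbers \cite{Sch80}. The huge conjugate then acts as the base of a positional notation, from which all coefficients of the form can be read off.

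\subsection{From Forms to Numbers}

Let $d\ge2$, and let $\theta\in\Ord$ satisfy $W:=\sigma_1(\theta)\ge1$. Put
\[
 [x]=\max\big(|\sigma_1(x)|/W,\ |\sigma_2(x)|,\dots,|\sigma_d(x)|\big).
\]

\begin{lemma}
\label{lem:transfer}
Let $k\ge4$ be even and $\kappa\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $[\theta]\le\kappa$, and
\item[(b)] every $x\in\Ord$ with $[x]\le W/\kappa$ equals $p+q\theta$ for integers $p,q$ with $|p|,|q|\le\kappa[x]$.
\end{enumerate}
Then $g_k(\Ord)\ge c\log W-C$, where $c,C>0$ depend only on $k$, $d$ and $\kappa$.
\end{lemma}
\begin{proof}
Let $Z_m=dm(2\kappa6^m)^k$, and let $m\ge1$ be the largest integer with
\begin{equation}
\label{eq:m}
 2(2\kappa)^kZ_m\le W-1 .
\end{equation}
If there is no such integer, then $W$ is bounded and the claim holds for large $C$. Otherwise $m\ge c'\log W-C'$, for constants $c',C'>0$ depending only on $k$, $d$ and $\kappa$.

Take $S$ from Proposition~\ref{prop:binary}, and let $\alpha=\sum_{(p,q)\in S}(p+q\theta)^k$. By (a), $[p+q\theta]\le2\kappa6^m$ for all $(p,q)\in S$. Consider any representation $\alpha=\sum_{l=1}^rx_l^k$ in $\Ord$. Since $k$ is even,
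\[
 \sum_l[x_l]^k\le\frac{\sigma_1(\alpha)}{W^k}+\sum_{i\ge2}\sigma_i(\alpha)\le Z_m .
\]
In particular, $[x_l]\le Z_m\le W/\kappa$. By (b), $x_l=p_l+q_l\theta$ with $|p_l|,|q_l|\le\kappa[x_l]$. The integer polynomial
\[
 h(t)=\sum_{l=1}^r(p_l+q_lt)^k-\sum_{(p,q)\in S}(p+qt)^k
\]
vanishes at $W$. Its coefficients are at most $(2\kappa)^kZ_m+m(2\cdot6^m)^k$ in absolute value, and this is at most $W-1$ by \eqref{eq:m}. If $h$ had degree $e\ge0$, its leading term at $W$ would be at least $W^e$ in absolute value, and the other terms would total at most $W^e-1$. So $h$ is the zero polynomial.

Hence the form $\sum_{(p,q)\in S}(pX+qY)^k$ is a sum of $r$ powers of integral linear forms, and $r>c_0m$.
\end{proof}

\subsection{Quadratic Orders}

Let $\Ord$ be a real quadratic order of discriminant $\Delta$. Choose the integer $b\equiv\Delta\pmod2$ with $\sqrt\Delta-2<b<\sqrt\Delta$, and put $\theta=(b+\sqrt\Delta)/2$. Then $\Ord=\Z+\Z\theta$. The conjugates of $\theta$ satisfy
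\[
 -1<\sigma_2(\theta)<0\qquad\text{and}\qquad\sqrt\Delta-1<W<\sqrt\Delta .
\]
So $[\theta]=1$. For $x=p+q\theta$ we have $q\sqrt\Delta=\sigma_1(x)-\sigma_2(x)$, which gives $|q|\le2[x]$. Then $p=\sigma_2(x)-q\sigma_2(\theta)$ gives $|p|\le3[x]$.

Lemma~\ref{lem:transfer} therefore applies with $\kappa=3$. As $g_k(\Ord)\ge1$, the additive constant can be absorbed by decreasing $c$. This proves the first part of Theorem~\ref{thm:lower}. \qed

\subsection{Fields of Every Degree}

In higher degree, we need fields whose full ring of integers we can control. We use the monic integer polynomials
\[
 f_n(t)=\tfrac12\big((1+ni)(t+i)^d+(1-ni)(t-i)^d\big),\qquad i^2=-1 .
\]
Polynomials of this shape were studied by Shen and Washington \cite{SW94} for $d$ a power of two. In this subsection, implied constants depend only on $d$.

\begin{lemma}
\label{lem:family}
Let $n$ be sufficiently large, with $n^2+1$ squarefree. Then $f_n$ is irreducible, and a root $\tau$ generates a totally real field $K$. Moreover:
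\begin{enumerate}
\item One conjugate $\tau_1$ of $\tau$ is $\Theta(n)$. The others, $\tau_2,\dots,\tau_d$, are $O(1)$, and their pairwise distances are $\Omega(1)$.
\item The discriminant of $K$ is $O(n^{2d-2})$, and the index $I=[\Ord_K:\Z[\tau]]$ is $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substituting $t=\cot\varphi$ turns $f_n(t)=0$ into $\cot(d\varphi)=n$. So the roots are the $d$ different real numbers $\cot((\vartheta+j\pi)/d)$, for $0\le j<d$, where $\vartheta=\arctan(1/n)$. As $n\to\infty$, the root with $j=0$ is asymptotic to $dn$. The others tend to the different limits $\cot(j\pi/d)$.

The form $aX^d+bY^d$ has discriminant $\pm d^d(ab)^{d-1}$. A linear substitution multiplies the discriminant by the $d(d-1)$th power of its determinant. For $f_n$ we have $ab=(n^2+1)/4$ and determinant $-2i$. Hence
\[
 |\operatorname{disc}f_n|=d^d\,2^{(d-1)(d-2)}(n^2+1)^{d-1}.
\]

Let $p$ be an odd prime factor of $n^2+1$; one exists for $n\ge2$. By Hensel's lemma, there is a $p$-adic integer $\iota\equiv n\pmod p$ with $\iota^2=-1$. Then $1-n\iota\equiv2\pmod p$ is a unit. Since $(1+n\iota)(1-n\iota)=n^2+1$ is squarefree, $1+n\iota$ has valuation exactly one. So
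\[
 f_n(t+\iota)=\tfrac12\big((1+n\iota)(t+2\iota)^d+(1-n\iota)t^d\big)
\]
is an Eisenstein polynomial over the $p$-adic integers. It follows that $f_n$ is irreducible and that $p\nmid I$. Now $I^2$ divides $\operatorname{disc}f_n$, and $4\nmid n^2+1$. Therefore $I^2$ divides $d^d2^{(d-1)^2}$.
\end{proof}

\begin{lemma}
\label{lem:verify}
For the fields of Lemma~\ref{lem:family}, some $\theta\in\Ord_K$ satisfies the hypotheses of Lemma~\ref{lem:transfer} with $W=\Theta(n)$ and $\kappa=O(1)$.
\end{lemma}
\begin{proof}
Number the embeddings so that $\sigma_i(\tau)=\tau_i$. We have $I\Ord_K\subseteq\Z[\tau]$ and $\Ord_K\cap\Q=\Z$. So the lattice $\Ord_K\cap(\Q+\Q\tau)$ has a basis $1,\theta$ with $\theta=r+\tau/e$, where $e$ is a positive divisor of $I$ and $0\le r<1$. Thus $W=\Theta(n)$, and (a) holds for large $\kappa$.

For (b), let $x\in\Ord_K$ and $R=[x]\le W/\kappa$. Write $Ix=h(\tau)$, where $h\in\Z[t]$ has degree less than $d$. Then $h(\tau_1)=O(Rn)$, and $h(\tau_i)=O(R)$ for $i\ge2$. By Lagrange interpolation,
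\[
 h(t)=\sum_{i=1}^dh(\tau_i)\prod_{j\ne i}\frac{t-\tau_j}{\tau_i-\tau_j}.
\]
The product has coefficients $O(1/n)$ for $i=1$, and $O(1)$ for $i\ge2$. So all coefficients of $h$ are $O(R)$.

Suppose that $h$ has degree at least two. Its leading coefficient is a non-zero integer and the others are $O(n/\kappa)$. So $|h(\tau_1)|\ge\tau_1^2/2$ if $\kappa$ is large enough. But $h(\tau_1)=O(n^2/\kappa)$, which is a contradiction for large $\kappa$. Hence $h=h_0+h_1t$, and so $x=p+q\theta$ with integers $p,q$. Both $q=eh_1/I$ and $p=h_0/I-qr$ are $O(R)$. This gives (b), again for large enough $\kappa$.
\end{proof}

It remains to find suitable $n$. If $p^2\mid n^2+1$ and $n\le Y$, then $p\equiv1\pmod4$ and $p\le Y$. Each such prime excludes two classes modulo $p^2$. So the number of $n\le Y$ for which $n^2+1$ is not squarefree is at most
\[
 2Y\sum_{j\ge1}(4j+1)^{-2}+2\pi(Y)\le Y/4+o(Y).
\]
Thus, for large $Y$, some $n\in(Y/2,Y]$ makes $n^2+1$ squarefree. Take $Y$ to be a small constant multiple of $X^{1/(2d-2)}$. By Lemma~\ref{lem:family}, the field $K$ then has discriminant at most $X$. By Lemmas~\ref{lem:transfer} and~\ref{lem:verify}, $g_k(\Ord_K)$ is at least a positive constant times $\log X$, for large $X$. This proves the second part of Theorem~\ref{thm:lower}. \qed

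\section{Conclusion}
\label{sec:conc}

We have bounded the Waring numbers of all totally real orders by $O_k(\log\Delta+d\log2d)$. The proof counts different summands, as in Parikh's Theorem for symbolic automata, and leaves multiplicities to Hilbert's theorem. The logarithm that comes from the pigeonhole principle is really present: for every even $k\ge4$, it is the worst-case order of growth in each degree $d\ge2$. Squares are thus the only even powers for which the degree controls the number of summands.

\textit{Future work.}
We do not know whether $g_k(\Ord)=\Theta(\log\Delta)$ holds for every totally real order of a fixed degree $d\ge3$. Lemma~\ref{lem:transfer} needs a sublattice of rank two that is well separated from the rest of the order, and we have constructed one only for a special family. It would also be interesting to know whether the term $d\log2d$ can be dropped from Theorem~\ref{thm:upper}. Finally, our constants depend on $k$ through Hilbert's $g(k)$, and we have not tried to optimize them. For real quadratic orders, one may ask whether $g_k(\Ord)/\log\Delta$ converges as $\Delta\to\infty$.

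\begin{thebibliography}{99}

\bibitem{Ban93} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 1993.

\bibitem{BF06} E.~Bayer-Fluckiger. Upper bounds for Euclidean minima of algebraic number fields. \emph{J. Number Theory} 121, 2006.

\bibitem{BCIL19} C.~N. Beli, W.~K. Chan, M.~I. Icaza and J.~Liu. On a Waring's problem for integral quadratic and Hermitian forms. \emph{Trans. Amer. Math. Soc.} 371, 2019. arXiv:1702.08854.

\bibitem{Bir61} B.~J. Birch. Waring's problem in algebraic number fields. \emph{Proc. Cambridge Philos. Soc.} 57, 1961.

\bibitem{Dav26} M.~Davidson. Efficient differencing and linear bounds in the Waring--Siegel problem. arXiv:2611.38310, 2026.

\bibitem{ES06} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.} 34, 2006.

\bibitem{HJL24} M.~Hague, A.~Je\.z and A.~W. Lin. Parikh's Theorem made symbolic. \emph{Proc. ACM Program. Lang.} 8 (POPL), 2024.

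\bibitem{Hil09} D.~Hilbert. Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem). \emph{Math. Ann.} 67, 1909.

\bibitem{Ica96} M.~I. Icaza. Sums of squares of integral linear forms. \emph{Acta Arith.} 74, 1996.

\bibitem{KY21} V.~Kala and P.~Yatsyna. Lifting problem for universal quadratic forms. \emph{Adv. Math.} 377, 2021.

\bibitem{KrY23} J.~Kr\'asensk\'y and P.~Yatsyna. On quadratic Waring's problem in totally real number fields. \emph{Proc. Amer. Math. Soc.} 151, 2023. arXiv:2112.15243.

\bibitem{LS19} T.~Laffey and H.~\v{S}migoc. The integer cp-rank of $2\times2$ matrices. \emph{Spec. Matrices} 7, 2019.

\bibitem{Mor30} L.~J. Mordell. A new Waring's problem with squares of linear forms. \emph{Quart. J. Math. Oxford} 1, 1930.

\bibitem{Pet73} M.~Peters. Quadratische Formen \"uber Zahlringen. \emph{Acta Arith.} 24, 1973.

\bibitem{Ram63} C.~P. Ramanujam. Sums of $m$-th powers in $p$-adic rings. \emph{Mathematika} 10, 1963.

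\bibitem{Sch80} R.~Scharlau. On the Pythagoras number of orders in totally real number fields. \emph{J. Reine Angew. Math.} 316, 1980.

\bibitem{SW94} Y.-Y. Shen and L.~C. Washington. A family of real $2^n$-tic fields. \emph{Trans. Amer. Math. Soc.} 345, 1994.

\bibitem{Sie44} C.~L. Siegel. Generalization of Waring's problem to algebraic number fields. \emph{Amer. J. Math.} 66, 1944.

\bibitem{Sie45} C.~L. Siegel. Sums of $m$th powers of algebraic integers. \emph{Ann. of Math.} 46, 1945.

\bibitem{Ste61} R.~M. Stemmler. The easier Waring problem in algebraic number fields. \emph{Acta Arith.} 6, 1961.

\end{thebibliography}

\end{document}
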